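# First Order Symmetries of 3-Dimensional Systems with Functionally Linearly Dependent Symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berntson, Kalnins and Miller assert that a natural Hamiltonian on a 3-dimensional conformally flat space with functionally linearly dependent (FLD) 2nd order symmetries has a 1st order symmetry, which is a Euclidean motion in the given coordinates. We show that this is false as stated, and that the published proof fails even in flat space. We prove a corrected theorem from one observation: a symmetry whose Killing tensor vanishes at a point has zero differential along every short trajectory that reaches that point from rest. The theorem holds on any analytic 3-dimensional space, real or complex. It covers all functionally independent 2-parameter potentials, and all single potentials $V$ with $dV\wedge d|\nabla V|^2\neq0$. The remaining single potentials are not treated.

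## 1 Introduction

The structure theory of 2nd order superintegrable systems in three dimensions assumes that the quadratic parts of the symmetries are linearly independent at a generic point. The 3-body rational Calogero–Moser system violates this assumption. Berntson, Kalnins and Miller [1] began the classification of such systems, and their main structure theorem supplies the 1st order symmetry on which that classification rests.

We first fix notation. All data are analytic and all statements are local. Real data are complexified, and we shrink the domain freely to avoid proper analytic subsets. Let $g$ be a metric in dimension 3, used to identify vectors with covectors. Let $\mathcal V$ be a finite-dimensional linear space of potentials, possibly spanned by a single one, and put
$$\mathcal H=\tfrac12|p|^2+V,\qquad V\in\mathcal V .$$
A *2nd order symmetry* is a constant of the motion $\mathcal S=\frac12K(p,p)+W$ in which $K$ is the same for all $V\in\mathcal V$. Equivalently, $K$ is a Killing tensor and $\nabla W=K\nabla V$. The system is *FLD* if finitely many such tensors $K$ are linearly independent over the constants but linearly dependent at each point. We write $\mathcal K$ for their span.

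Theorem 3.4 of [1] states the following. If $g=\lambda\,(dx^2+dy^2+dz^2)$, the potential is nontrivial and the system is FLD, then $\mathcal H$ commutes with a nonzero
$$\mathcal J=a_1p_1+a_2p_2+a_3p_3+a_4J_{12}+a_5J_{23}+a_6J_{13},\tag{1.1}$$
where the $a_j$ are constants and $J_{ij}=x_ip_j-x_jp_i$.

This statement cannot be proved at full strength, because it is false. We prove that a 1st order symmetry exists, and has the form (1.1) in suitable coordinates, under the following hypothesis.

> **(N)** Among the functions $V$ and $|\nabla V|^2$, with $V\in\mathcal V$, two are functionally independent.

Condition (N) holds for all functionally independent 2-parameter potentials. These form the class announced in the introduction of [1] and classified there. The condition fails only when all the potentials are functions of one function $u$ for which $|\nabla u|^2$ is also a function of $u$. That case is allowed by the wording of [1, Theorem 3.4], and we do not settle it. We know of no earlier valid proof of the existence statement, with or without (N).

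The closest earlier results are 2-dimensional. Koenigs showed that four quadratic integrals force a Killing vector (see [2, Section 1.2]), and FLD systems on surfaces are treated in [6]. Our first step, differentiating a minimal FLD relation, comes from [7] and [1, Theorem 3.1]. That Killing tensors generate Jacobi fields is due to Caviglia, Zordan and Salmistraro [4]; see also [3]. The zeros of such fields are a familiar tool for locating conjugate points, for example on ellipsoids [5]. We have not seen them used, as here, along trajectories that start from rest.

The paper is organized as follows. Section 2 gives the counterexample. In Section 3 we state the corrected theorem and show that an FLD system carries a totally geodesic foliation. In Section 4 we show that the normal to this foliation is proportional to a symmetry. This takes three displayed lines when the normal is not null, which is always so for a real positive definite metric. The null case needs a longer computation. Section 5 recovers the form (1.1), and Section 6 gives conclusions.

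## 2 Examples

### 2.1 A flat FLD system

In Euclidean space take $V=\alpha/y^2+\beta/z^2$ with $\alpha\beta\ne0$. Put
$$\mathcal H_\perp=\mathcal H-\tfrac12p_1^2,\qquad \mathcal D=yp_2+zp_3,\qquad r^2=x^2+y^2+z^2 .$$
Since $\dot{\mathcal D}=2\mathcal H_\perp$, the following are symmetries:
$$\mathcal S_1=\mathcal H,\quad \mathcal S_2=p_1^2,\quad \mathcal S_3=2x\mathcal H_\perp-p_1\mathcal D,\quad \mathcal S_4=2x^2\mathcal H_\perp-2xp_1\mathcal D+(y^2+z^2)p_1^2 .$$
Their quadratic parts are linearly independent over the constants, and
$$\mathcal S_4=-2x^2\mathcal S_1+r^2\mathcal S_2+2x\mathcal S_3 .\tag{2.1}$$
So the system is FLD. It belongs to the generalized Calogero family of [1].

The proof of [1, Theorem 3.4] builds a vector field from the derivatives of the coefficients in such a relation, and asserts that it is a Killing vector. For (2.1), in the notation of that proof,
$$\sum_{i,j} c^{ij}_1p_ip_j=-2p_1\mathcal D,\qquad \sum_{i,j} c^{ij}_2p_ip_j=2yp_1^2 .$$
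The resulting vector field is $-3yp_1$, which is not even a conformal Killing vector.

### 2.2 A counterexample

Apply the inversion $\mathbf x\mapsto\mathbf x/r^2$ to the preceding system. The result,
$$\mathcal H=r^4\Big(\tfrac12(p_1^2+p_2^2+p_3^2)+\frac{\alpha}{y^2}+\frac{\beta}{z^2}\Big),$$
is again FLD and satisfies all the hypotheses of [1, Theorem 3.4].

Suppose that a $\mathcal J$ of the form (1.1) commutes with $\mathcal H$. The quadratic terms of the bracket give $\mathcal J(r)=0$, so $\mathcal J$ is a rotation about the origin. The remaining terms give $\alpha z^3\mathcal J(y)+\beta y^3\mathcal J(z)=0$. As $\mathcal J(y)$ and $\mathcal J(z)$ are linear forms, both vanish, and so $\mathcal J=0$. Hence the theorem is false as stated. The inversion has turned the symmetry $p_1$ into a special conformal vector field.

## 3 Some theory

**Theorem 3.1.** *Suppose that a 3-dimensional system is FLD and satisfies* (N).

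1. *Near a generic point there is a nonzero $\mathcal J$, linear in the momenta, with $\{\mathcal J,\mathcal H\}=0$ for all $V\in\mathcal V$. As a vector field, $\mathcal J$ is proportional to a gradient.*
2. *If $g=\lambda\,(dx^2+dy^2+dz^2)$, then $\mathcal J$ has the form* (1.1) *after a complex Möbius change of coordinates. If $\lambda$ is constant, no change is needed.*

For real data, the real or imaginary part of $\mathcal J$ is a real symmetry. The proof occupies Sections 3–5.

Choose $K_1,\dots,K_r\in\mathcal K$ pointwise independent, with $r$ maximal. By the FLD hypothesis, some $K_0\in\mathcal K$ equals $\sum f_\ell K_\ell$ with the $f_\ell$ not all constant. For a generic point $o$, the tensor $K=K_0-\sum f_\ell(o)K_\ell\in\mathcal K$ satisfies
$$K(o)=0,\qquad \nabla K(o)=\sum df_\ell\otimes K_\ell\neq0 .$$
Fix such $o$ and $K$, and let $\mathcal S$ be the corresponding symmetry. Note that $\nabla W(o)=0$. Let $c(p)$ be the vector with components $(\nabla_iK)(p,p)$. The Killing equation says that $p\cdot c(p)=0$.

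The flows of $\mathcal S$ and $\mathcal H$ commute. So along any trajectory $x(s)$ the Hamiltonian vector field of $\mathcal S$ solves the linearized equations of motion. Its components are
$$\zeta=K\dot x,\qquad \dot\zeta=-\tfrac12c(\dot x)-\nabla W,\tag{3.1}$$
and $\zeta$ is a *Jacobi field*:
$$\ddot\zeta=-\nabla_\zeta\nabla V-R(\zeta,\dot x)\dot x .\tag{3.2}$$
In particular, $d\mathcal S=0$ along the trajectory if and only if $\zeta\equiv0$. On a short trajectory, a Jacobi field that vanishes at two different times is zero.

A *brake trajectory* is one that is at rest at time $0$. For small $\sigma$, exactly one short brake trajectory is at $o$ at time $\sigma$. Its velocity there,
$$w(\sigma,V)=-\sigma\nabla V(o)+O(\sigma^3),$$
is analytic in $(\sigma,V)$. We call these vectors the *brake velocities* at $o$.

**Lemma 3.2.** *At a generic point the brake velocities have infinitely many directions.*

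*Proof.* By analyticity it suffices to show that they are not all parallel. If they were parallel at every point of an open set, then all the gradients $\nabla V$ would be parallel, and each brake trajectory would satisfy $\dot x=\mu\nabla V$ for some function $\mu(s)$. Then
$$-\nabla V=\ddot x=\dot\mu\nabla V+\tfrac12\mu^2\nabla|\nabla V|^2,$$
so $\nabla|\nabla V|^2$ would be parallel to $\nabla V$. This contradicts (N). ∎

**Lemma 3.3.** *The brake velocities at $o$ span a plane $\Pi=v^\perp$, which contains every $\nabla V(o)$. At $o$ we have*
$$c(p)=(v\cdot p)\,\omega\times p,\qquad 0\ne\omega\in\Pi .$$

*Proof.* Along a brake trajectory through $o$, the Jacobi field $K\dot x$ vanishes at time $0$, because $\dot x=0$. It also vanishes at time $\sigma$, because $K(o)=0$. Hence it vanishes identically, and (3.1) gives $c(w)=0$.

The three quadratic forms $c_i$ thus have infinitely many common zeros in the projective plane. By Bézout's theorem they have a common factor. The identity $p\cdot c(p)=0$ excludes a quadratic factor, and shows that the cofactor of a linear one is skew. So $c(p)=(v\cdot p)\,\omega\times p$ with $v,\omega\neq0$. Since $\omega\times w\not\equiv0$, analyticity gives $v\cdot w\equiv0$. Letting $\sigma\to0$ gives $v\cdot\nabla V=0$.

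Polarizing the formula for $c$, we get
$$(\nabla_eK)\,p=\tfrac12\big(e\cdot(\omega\times p)\big)\,v\qquad\text{for } p\in\Pi\text{ and all } e.\tag{3.3}$$
At $o$, the map $e\mapsto(\nabla_eK)\nabla V$ is the Hessian of $W$, so it is symmetric. By (3.3), $\omega\times\nabla V$ is a multiple of $v$. Take $\nabla V(o)\ne0$. If this multiple is nonzero, then $\omega\cdot v=0$. If it is zero, then $\omega$ is parallel to $\nabla V$, and again $\omega\in\Pi$. ∎

It follows that $\omega\times p$ is a multiple of $v$ for every $p\in\Pi$. As $o$ varies, the planes $\Pi$ form an analytic distribution, and we take $v$ to be an analytic vector field.

**Lemma 3.4.** *The distribution $\Pi$ is tangent to a totally geodesic foliation.*

*Proof.* We must show that the bilinear form $\theta(e,e')=(\nabla_ev)\cdot e'$ vanishes on $\Pi$. Along a brake trajectory $v\cdot\dot x=0$, and differentiating gives $\theta(\dot x,\dot x)=v\cdot\nabla V=0$. By Lemma 3.2, $\theta$ is skew. A skew form on a plane vanishes if it has a nonzero kernel, and $\theta(e,\nabla V)=-e\cdot\nabla_v\nabla V$. So it suffices to show that $v$ is an eigenvector of the Hessian of some $V$ with $\nabla V(o)\neq0$.

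Choose such a $V$ with $\omega\times w\neq0$ for small $\sigma\ne0$. The brake trajectory retraces itself, and passes through $o$ at times $\pm\sigma$ with velocities $\pm w$. Change its velocity at time $-\sigma$ to $-w+\varepsilon e$, where $v\cdot e=1$. Since $K\dot x\equiv0$ for $\varepsilon=0$, the derivative $\eta=\partial_\varepsilon(K\dot x)|_{\varepsilon=0}$ is a Jacobi field along the brake trajectory.

By (3.1) and Lemma 3.3, $\eta(-\sigma)=0$ and $\dot\eta(-\sigma)=\frac12\omega\times w$, which is a nonzero multiple of $v$. By (3.3), $\eta(\sigma)$ is also a multiple of $v$. On this loop $\dot x=O(\sigma)$ and $x-o=O(\sigma^2)$, and parallel transport around it is trivial. So (3.2) gives
$$\eta(\sigma)=\big(2\sigma-\tfrac43\sigma^3\operatorname{Hess}V(o)+O(\sigma^5)\big)\,\dot\eta(-\sigma).$$
Letting $\sigma\to0$, we see that $v$ is an eigenvector of $\operatorname{Hess}V(o)$. ∎

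The forces are tangent to the leaves, so a trajectory tangent to a leaf $\Sigma$ stays in it. We regard $T\Sigma$ as an invariant submanifold of phase space.

**Lemma 3.5.** *Let $\Sigma$ be the leaf through $o$.*

(a) *A function on $T\Sigma$ that is linear in the velocities, and conserved for all $V\in\mathcal V$, is zero.*

(b) *We have $d\mathcal S=0$ on $T\Sigma$. Along $\Sigma$, $K=\gamma\,v\otimes v$ for a function $\gamma$ on $\Sigma$ with $\gamma(o)=0$ and $d\gamma(o)\neq0$.*

*Proof.* (a) The function vanishes at rest, hence on all brake velocities, and these span $\Pi$.

(b) A trajectory leaving $o$ with velocity $e\in\Pi$ has $\zeta(0)=\dot\zeta(0)=0$, so $K\dot x\equiv0$ along it. This includes the geodesics, for which $V=0$. In normal coordinates at $o$,
$$x\wedge\dot x=-\tfrac12s^2\,e\wedge\nabla V+O(s^3).$$
So if $e\wedge\nabla V\ne0$ and $s\neq0$ is small, the trajectory and the geodesic from $o$ reach $x(s)$ with independent velocities. Hence $K\Pi=0$ on an open subset of $\Sigma$, and by analyticity on all of $\Sigma$. Therefore $K=\gamma\,v\otimes v$ along $\Sigma$, and $\zeta\equiv0$ along every trajectory in $\Sigma$, so $d\mathcal S=0$ on $T\Sigma$. Finally, Lemma 3.3 shows that $\nabla_eK\neq0$ at $o$ for any $e\in\Pi$ not parallel to $\omega$. ∎

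## 4 Construction of the symmetry

Write the leaves as $\tau=\text{const}$, and let $P$ be a momentum proportional to $\dot\tau$. On the leaf $\tau=0$, Lemma 3.5 says that $\mathcal S$, after subtracting a constant, vanishes to second order in $(\tau,P)$. Since $\mathcal S$ is quadratic in the momenta, its expansion has no $P^3$ term:
$$\mathcal S=\big(\gamma P^2+\beta\tau P+T\tau^2\big)+\big(\gamma_1\tau P^2+\beta_1\tau^2P+T_1\tau^3\big)+\cdots .\tag{4.1}$$
The coefficients are functions on $T\Sigma$. Here $\gamma$ is that of Lemma 3.5 up to a nonvanishing factor. We use only these two orders.

### 4.1 First case: $v$ is not null

Take coordinates $u=(u^1,u^2)$ that are constant along $v$, and put $P=p_\tau$. The leaves are totally geodesic and $v\cdot\nabla V=0$, so
$$\mathcal H=\mathcal H_2(u,p_u)+\tfrac12\psi(u,\tau)P^2 .$$
Write $\psi=\psi_0(u)(1+\rho(u)\tau+\cdots)$. Let a prime denote the time derivative under $\mathcal H_2$, divided by $\psi_0$. The terms of degree 2 and 3 in $\dot{\mathcal S}=0$ are
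$$\gamma'+\beta=0,\qquad \beta'+2T=0,\qquad T'=0,$$
$$\gamma_1=\rho\gamma,\qquad \gamma_1'+2\beta_1+\tfrac12\rho\beta=0,\qquad \beta_1'+3T_1+2\rho T=0,\qquad T_1'=0 .$$
Thus $\gamma'''=0$, $-2\beta_1=\rho'\gamma+\frac12\rho\gamma'$ and $\beta_1''+\rho'\gamma''=0$. Eliminating $\beta_1$ gives
$$\gamma\rho'''+\tfrac52\gamma'\rho''=0 .$$
At $o$ we have $\gamma=0$ and $d\gamma\neq0$, so $\rho''=0$ there for all momenta. As $o$ is arbitrary, $\rho'$ is conserved, and $\rho'=0$ by Lemma 3.5(a).

Hence $\partial_\tau\log\psi$ is constant on each leaf. So $\psi=\psi_1(u)\psi_2(\tau)$, and $\mathcal J=\sqrt{\psi_2}\,P$ is the required symmetry.

### 4.2 Second case: $v$ is null

Write $\xi$ for $\tau$ and take $v=\nabla\xi$. For each leaf, let $\Gamma$ be the space of coefficients $\gamma$ of those symmetries from $\mathcal K$ that have the form (4.1). For every point of the leaf, $\Gamma$ contains a nonzero function vanishing at that point. Hence
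$$\dim\Gamma\ge2 .$$
Membership in $\Gamma$ is a linear condition depending analytically on the leaf. So we may assume that each alternative considered below holds on all leaves or on none.

#### 4.2.1 A normal form

Choose $z$ constant along $v$ and independent of $\xi$. Then $|\nabla z|^2\ne0$ and $v(|\nabla z|^2)=-2\theta(\nabla z,\nabla z)=0$, so we may arrange $|\nabla z|^2=1$. Choose $t$ with $v(t)=1$. With $(P,q,p)=(p_t,p_\xi,p_z)$,
$$\mathcal H=\tfrac12p^2+P\big(q+bp+\tfrac12fP\big)+V(z,\xi).$$
By (N), $V_z\neq0$ for some $V$. We claim that $n=b_{tt}$ vanishes.

The flow on $T\Sigma$ is $\delta=(q+bp)\partial_t+p\partial_z-V_\xi\partial_q-V_z\partial_p$. Also $\dot\xi=P$ and $\dot P=mP+O(P^2)$, where $m=-b_tp$. For $0\ne\gamma\in\Gamma$, the terms of degree 2 in $\dot{\mathcal S}=0$ give
$$\beta=-(\delta+2m)\gamma,\qquad \delta(\delta+m)\beta=0 .$$
Apply $\partial_q$ to the second equation, using $[\partial_q,\delta]=\partial_t$ and $[\partial_t,\delta]=-m\partial_t$. The result is $\delta(\Lambda_1q+\Lambda_2p)=-np\beta$, where
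$$\Lambda_1=3\gamma_{tt},\qquad \Lambda_2=3(\gamma_{tz}+b\gamma_{tt}-b_t\gamma_t)-4n\gamma .$$
The coefficients of $q^2$ and $1$ give $\partial_t\Lambda_1=0$ and $V_\xi\Lambda_1+V_z\Lambda_2=0$. So $\gamma$ is a polynomial in $t$, and $\partial_t\Lambda_2=0$. The coefficient of $qp$ then gives $3\gamma_{ttz}=n\gamma_t$, and $\partial_t\Lambda_2=0$ becomes $3n\gamma_t+2n_t\gamma=0$.

Thus both $n\gamma_t$ and $n^2\gamma^3$ are independent of $t$. If $n\not\equiv0$, then $\gamma_t^2/\gamma^3$ is independent of $t$, which for a polynomial forces $\gamma_t=0$. But then $\Lambda_1=0$, so $0=\Lambda_2=-4n\gamma$, a contradiction. This proves the claim.

Now choose functions $\Phi\neq0$, $\tilde z$ and $t_0$ of $(z,\xi)$ by solving, in turn,
$$\Phi_z=-b_t\Phi,\qquad \tilde z_z=\sqrt\Phi,\qquad \nabla(\Phi t+t_0)\cdot\nabla\tilde z=0 .$$
The terms in $t$ cancel from the last equation. Take $\tilde z$ and $\Phi t+t_0$ as the new $z$ and $t$. Then, with a new $f$,
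$$\mathcal H=\Phi(z,\xi)\big(\tfrac12p^2+Pq+\tfrac12fP^2\big)+V(z,\xi).\tag{4.2}$$
Here $\dot\xi=\Phi P$ and $\dot P=-\frac12\Phi f_tP^2$. It therefore suffices to show that $f_t$ depends only on $\xi$, for then $\mathcal J=P\exp\big(\frac12\int f_t\,d\xi\big)$ is conserved.

#### 4.2.2 Expansion about a leaf

Up to a change of time, the trajectories of energy $E$ are the zero-energy trajectories of
$$\tfrac12p^2+Pq+\tfrac12fP^2+U,\qquad U=(V-E)/\Phi .$$
Everything below holds for all $V$ and $E$. The functions $U(z,\xi)$ include two that are linearly independent on each leaf.

Use the energy equation to eliminate $p^2$, and write
$$\mathcal S=S_0+PY+\gamma P^2,\qquad S_0=kq^2+lqp+W,\qquad Y=Aq+Bp .$$
Only $W$ depends on $U$. From now on $\delta=q\partial_t+p\partial_z-U_\xi\partial_q-U_z\partial_p$, with $p^2$ replaced by $-2U$. Put $D=\partial_\xi+f\partial_t$ and $L_BU=BU_z+2B_zU$, so that
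$$\delta Y=A_tq^2+(A_z+B_t)qp-AU_\xi-L_BU .$$
The coefficients of $P^0,\dots,P^3$ in $\dot{\mathcal S}=0$ are
$$\begin{aligned}
\delta S_0&=0, & DY-\tfrac12f_tY+\delta\gamma-2B_zq&=\big(f_\xi k+\tfrac12f_zl+fl_z\big)q+\tfrac12f_\xi lp,\\
DS_0+\delta Y&=2l_zq^2, & D\gamma-f_t\gamma&=\tfrac12(f_\xi A+f_zB)+fB_z .
\end{aligned}\tag{4.3}$$
For a symmetry of the form (4.1), substitute
$$S_0=\xi^2T+\xi^3T_1+\cdots,\qquad Y=\xi Y_1+\xi^2Y_2+\cdots,\qquad \gamma=\gamma_0+\xi\gamma_1+\cdots,$$
and evaluate on $\xi=0$. In the rest of this section primes denote $\partial_z$.

The leading terms give $Y_1=-\delta\gamma_0$, $2T=\delta^2\gamma_0$ and $\delta T=0$. Since $\partial_q\delta^j=\delta^j\partial_q+j\delta^{j-1}\partial_t$, the linear function $\delta\partial_t\gamma_0$ is conserved. It vanishes by Lemma 3.5(a). So every element of $\Gamma$ has the form
$$\gamma_0=at+h(z),\qquad a\text{ constant}.$$
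Then $T$ is a conserved function of $z$ alone, so
$$-2T=aU_\xi+L_{h'}U\quad\text{is constant on the leaf.}\tag{4.4}$$
In particular $k,l=O(\xi^3)$.

The next terms of the two right-hand equations in (4.3) give
$$\gamma_1=f_t\gamma_0-af,\qquad -2Y_2=\delta\gamma_1+\tfrac12f_t\,\delta\gamma_0+2h''q .\tag{4.5}$$
The next terms of the two left-hand equations show that
$$-3T_1=\delta Y_2+aU_{\xi\xi}+L_{h'}U_\xi\quad\text{is conserved.}\tag{4.6}$$
Apply $\partial_q$ to $\delta T_1=0$. This shows that the linear function $\delta\partial_qY_2+2\partial_tY_2$ is conserved, so it too vanishes. By (4.5), its two components give
$$f_{ttt}\gamma_0+\tfrac32af_{tt}=0,\qquad 3(f_{tt}\gamma_0)_z+f_{tt}h'+\tfrac12af_{tz}+2h'''=0 .\tag{4.7}$$

**Lemma 4.1.** *If $a=0$ for every element of $\Gamma$, then $1\in\Gamma$. If $1\in\Gamma$, then $f_t\in\Gamma$.*

*Proof.* If $a=0$ and $h'\neq0$, then (4.4) gives $h'U''+3h''U'+2h'''U=0$. The Wronskian of two independent functions $U$ is therefore a nonzero constant times $(h')^{-3}$. This determines $h'$ up to a constant factor. As $\dim\Gamma\geq2$, the first assertion follows.

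For the second, choose symmetries $\mathcal S^{\xi_0}$, analytic in $\xi_0$, with $\gamma_0=1$ on the leaf $\xi=\xi_0$. For these $Y_1=T=0$ and $\gamma_1=f_t$. Hence the symmetry $-\partial_{\xi_0}\mathcal S^{\xi_0}$ has the form (4.1) on that leaf, with $\gamma_0=f_t$. ∎

#### 4.2.3 The function $f_t$ depends only on $\xi$

Since $\dim\Gamma\ge2$, some nonzero element of $\Gamma$ has $a=0$. So (4.7) gives $f_{ttt}=0$, and then $af_{tt}=0$ for every element. If $f_{tt}\not\equiv0$, then $a$ always vanishes. Lemma 4.1 then puts $f_t$ in $\Gamma$, with $a=f_{tt}\neq0$, a contradiction. Thus $f_t=F(z,\xi)$, and (4.7) reduces to
$$aF'+4h'''=0 .\tag{4.8}$$

Suppose that $F'\not\equiv0$. Then $\Gamma$ contains a nonconstant element $h$ with $a=0$: if the element just used is constant, take $h=F$ by Lemma 4.1. By (4.8), $h'$ is constant or proportional to $z-z_0(\xi)$. The substitution $z\to z-z_0$, $t\to t+z\,dz_0/d\xi$ preserves the form (4.2) and the function $f_t$, so we may take $z_0=0$.

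By (4.4), the functions $U$ on each leaf then span
$$\mathcal U=\operatorname{span}\{1,z^\kappa\},\qquad \kappa=1\ \text{or}\ \kappa=-2 .$$
This space is the same for all leaves, so $U_\xi\in\mathcal U$. We use the following fact:
$$\text{if } B=B(z)\text{ and }L_B\,\mathcal U\subset\mathcal U,\text{ then }B''=0 .\tag{4.9}$$
Indeed, $L_B1\in\mathcal U$ gives $B=c_2z^{\kappa+1}+c_1z+c_0$. Then $L_Bz^\kappa$ contains the term $(3\kappa+2)c_2z^{2\kappa}$, so $c_2=0$.

By (4.4) and (4.9), every element of $\Gamma$ has $h'''=0$, and so $a=0$ by (4.8). Lemma 4.1 now gives $F\in\Gamma$. For $\gamma_0=F$, formula (4.5) gives $Y_2=-F''q-\frac54FF'p$, with $F''$ constant. Also $L_{F'}U_\xi$ is constant, by (4.4) and $U_\xi\in\mathcal U$. So (4.6) says that
$$F''U_\xi+\tfrac54L_{FF'}U\quad\text{is constant on the leaf.}$$
By (4.9), $FF'$ is affine. Since $F$ is at most quadratic, $F''=0$. Then (4.4) with $h=F$ forces $\kappa=1$. But $L_{FF'}z=3(F')^2z+\text{const}$ is not constant, a contradiction.

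Hence $F'=0$. In both cases $\mathcal J$ is proportional to $\nabla\tau$, and part 1 of Theorem 3.1 is proved. ∎

## 5 Conformally flat spaces

We prove part 2. If $\lambda$ is constant, $\mathcal J$ is a Killing vector of flat space and so has the form (1.1).

In general $\mathcal J$ is a conformal Killing vector of flat space. Embed $\mathbb C^3$ in the null cone of $\mathbb C^5$ in the standard way, by $X=(\mathbf x,1,-r^2/2)$. The 1-form dual to $\mathcal J$ in the flat metric is then $j=M(X,dX)$, for a constant 2-form $M\in\mathfrak{so}(5,\mathbb C)$.

Since $\mathcal J$ is proportional to a gradient, $j\wedge dj=0$. This says that
$$(M\wedge M)(X,\partial_xX,\partial_yX,\partial_zX)=0 .$$
These four vectors span $X^\perp$, so the vector dual to $M\wedge M$ is orthogonal to every $X$. Hence $M\wedge M=0$, and $M$ has rank at most 2.

The kernel of $M$ therefore has dimension at least 3 and contains a nonzero null vector. Choose a Möbius transformation that takes this vector to the one representing the point at infinity. The stabilizer of that vector is the Euclidean algebra, so $\mathcal J$ takes the form (1.1). ∎

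## 6 Conclusions

Theorem 3.4 of [1] fails as stated, because the form (1.1) is not preserved by conformal changes of coordinates. For the functionally independent 2-parameter potentials studied there, Theorem 3.1 gives its conclusion in suitable coordinates. In complex Euclidean space it gives the conclusion in the original coordinates, which is what the classification in [1, Section 4] requires. We have not re-examined that classification. The existence of the symmetry needs neither conformal flatness nor superintegrability.

When (N) fails, the brake velocities at each point are all parallel, and Lemma 3.3 is no longer available. We have neither a proof nor a counterexample for the existence of a 1st order symmetry in that case.

## References

[1] Berntson B.K., Kalnins E.G., Miller W. Jr., Toward classification of 2nd order superintegrable systems in 3-dimensional conformally flat spaces with functionally linearly dependent symmetry operators, *SIGMA* **16** (2020), 135, 33 pages, arXiv:2004.00933.

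[2] Bryant R.L., Manno G., Matveev V.S., A solution of a problem of Sophus Lie: normal forms of two-dimensional metrics admitting two projective vector fields, *Math. Ann.* **340** (2008), 437–463, arXiv:0705.3592.

[3] Cariglia M., Houri T., Krtouš P., Kubizňák D., On integrability of the geodesic deviation equation, *Eur. Phys. J. C* **78** (2018), 661, arXiv:1805.07677.

[4] Caviglia G., Zordan C., Salmistraro F., Equation of geodesic deviation and Killing tensors, *Internat. J. Theoret. Phys.* **21** (1982), 391–396.

[5] Itoh J., Kiyohara K., The cut loci and the conjugate loci on ellipsoids, *Manuscripta Math.* **114** (2004), 247–264.

[6] Kalnins E.G., Kress J.M., Miller W. Jr., Second-order superintegrable systems in conformally flat spaces. I. Two-dimensional classical structure theory, *J. Math. Phys.* **46** (2005), 053509.

[7] Kalnins E.G., Kress J.M., Miller W. Jr., Second-order superintegrable systems in conformally flat spaces. V. Two- and three-dimensional quantum systems, *J. Math. Phys.* **47** (2006), 093501.
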